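\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title[The distortion trichotomy for linear free-by-cyclic groups]{A short proof of the distortion trichotomy for linear free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=F\rtimes_\phi\mathbb Z$, where $F$ is free of finite rank and $\phi$ is UPG of linear growth. Nguyen recently proved that a finitely generated subgroup $H\le G$ has linear, quadratic or exponential distortion, and that the horizontal components of $H$ and their dilations decide which. We give a short proof of this theorem, carried out in the Cayley graphs of $G$ and $H$. To an element of $H$ we attach a sequence of integers satisfying a first order linear recursive inequality, and all three upper bounds follow from it at once. Rounding an exact solution of the recursion gives both lower bounds. The proof needs no model space for $H$ and no reduction to the stabilizers of the horizontal components.
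\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finitely generated subgroup $H$ of a finitely generated group $G$ carries two word metrics, its own and that of $G$. The gap between them is measured by the \emph{distortion} function
\[
\Delta^G_H(n)=\max\bigl\{\,|h|_H\ \big|\ h\in H,\ |h|_G\le n\,\bigr\},
\]
which is considered up to the equivalence $\simeq$ of Section~\ref{subsec:distortion}. One calls $H$ \emph{undistorted} when $\Delta^G_H(n)\simeq n$.

\begin{ques}\label{ques:main}
Which functions occur as $\Delta^G_H$ for a given $G$, and how can the function be read off from $H$?
\end{ques}

Already for mapping tori of polynomially growing free group automorphisms the answer includes Ackermann functions, by work of Dison and Riley \cite{DR13}. Nguyen \cite{Ngu26} has settled Question~\ref{ques:main} for \emph{linear free-by-cyclic groups}. These are the groups $G=F\rtimes_\phi\mathbb Z$ with $F$ free of finite rank and $\phi$ linearly growing and UPG, that is, unipotent on $H_1(F;\mathbb Z)$. The purpose of this note is to give a short proof of that result.

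Such a group acts on a bipartite tree $T$ \cite{AM22,DT23,HW25} as follows (see Proposition~\ref{prop:split}).
\begin{itemize}
\item A white vertex $w$ has stabilizer $G_w=F_w\times\langle t_w\rangle$, with $F_w$ free and nonabelian.
\item A black vertex $b$ has stabilizer $G_b\cong\mathbb Z^2$, and $t_w\in G_b\le G_w$ for each neighbour $w$.
\end{itemize}

\subsection{Horizontal components}
The following notions are due to Nguyen \cite{Ngu26}. Suppose that $H\le G$ is finitely generated and fixes no vertex of $T$. Write $T_H$ for its minimal invariant subtree, and $H_v=H\cap G_v$.
\begin{itemize}
\item A white vertex $w$ of $T_H$ has \emph{fiber type} if $H\cap\langle t_w\rangle=1$, and \emph{compact-fiber type} if not.
\item An edge $(b,w)$ of $T_H$ is \emph{horizontal} if $H_b\cong\mathbb Z$ and $w$ has fiber type.
\end{itemize}

\begin{defn}
Form the union of the horizontal edges that share their black endpoint with another horizontal edge. Its connected components $T_i$ are the \emph{horizontal components} of $H$, and $H_i$ denotes the stabilizer of $T_i$ in $H$. We say that $T_i$ \emph{consists of one piece} unless it has two distinct white vertices of valence at least two in $T_i$.
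\end{defn}

For a horizontal edge $(b,w)$, the index
\[
\chi(b,w):=[\,G_b:H_b\langle t_w\rangle\,]
\]
is finite. The \emph{slope} from a horizontal edge $(b,w)$ to a horizontal edge $(b,w')$ is the ratio $\chi(b,w')/\chi(b,w)$. The \emph{dilation} $\omega_i\colon H_i\to\mathbb Q_{>0}$ sends $h$ to the product of the slopes met along the geodesic from a white vertex $w\in T_i$ to $hw$. It is a homomorphism and does not depend on $w$. We check this in Section~\ref{sec:slopes}, where we also match $\chi$ with the coordinates used in \cite{Ngu26}.

\subsection{Main results}

\begin{thm}[Nguyen {\cite[Theorem~1.3]{Ngu26}}]\label{thm:main}
Let $G$ be a linear free-by-cyclic group, and let $H$ be a finitely generated subgroup that is not conjugate into a vertex group. Exactly one of the following holds.
\begin{enumerate}
\item Each $T_i$ consists of one piece, and $\Delta^G_H(n)\simeq n$.
\item Some $T_i$ does not consist of one piece, each $\omega_i$ is trivial, and $\Delta^G_H(n)\simeq n^2$.
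\item Some $\omega_i$ is nontrivial, and $\Delta^G_H(n)\simeq2^n$.
\end{enumerate}
Thus $H$ is undistorted precisely in the first case.
\end{thm}

\begin{cor}[{\cite[Corollary~1.4]{Ngu26}}]\label{cor:spectrum}
Up to equivalence, a finitely generated subgroup of a linear free-by-cyclic group has distortion $n$, $n^2$ or $2^n$.
\end{cor}

The proof has two parts. The lower bounds (Theorem~\ref{thm:lower}) come from one explicit family of elements. The upper bounds come from one inequality (Proposition~\ref{prop:main_estimate}), which holds for every $H$. Both parts rest on the same pigeonhole lemma in a free group (Lemma~\ref{lem:free}). Apart from the splitting of $G$, we quote only standard facts about free groups and actions on trees.

\subsection{\texorpdfstring{Relation with $3$-manifolds and comparison with \cite{Ngu26}}{Relation with 3-manifolds and comparison with earlier work}}
Theorem~\ref{thm:main} descends from $3$-manifold topology. Dilation goes back to Rubinstein and Wang \cite{RW98}. Hruska and Nguyen \cite{HN19} showed that it separates quadratic from exponential distortion for horizontal surfaces in graph manifolds. General surfaces and general subgroups were then treated in \cite{Ngu19} and \cite{NS20}, by reducing to the components of the almost fiber part.

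The proof in \cite{Ngu26}, the only earlier one that we know, has the same plan. It builds a model space for $H$ from bands and strips (Section~3 there), bounds the distortion of each $H_i$ from below (Sections~5--7), reduces $H$ to the $H_i$ up to superadditive closure (Section~8), and bounds the distortion of each $H_i$ from above (Section~9). We keep two ideas from \cite{HN19,Ngu26}: heights get divided by slopes as one crosses a black vertex, and distortion is witnessed by conjugating with a product that telescopes. The simplification comes from three changes.
\begin{enumerate}
\item \emph{Heights are exponents.} The height at $w$ is an exponent of $t_w$, supplied by Lemma~\ref{lem:white} at every white vertex, whatever its type. This replaces the model space.
\item \emph{Leaving a component is multiplication by zero.} With this convention, one recursion holds along the whole of any geodesic in $T_H$. This replaces the reduction theorem, and the distortion of the groups $H_i$ is never considered.
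\item \emph{The witnesses start at height $n$.} They then follow an exact solution of the recursion, up to rounding. The quadratic term is there from the start and swamps all additive errors, so the tuned exponent sequences and the gates of \cite{Ngu26} are not needed.
\end{enumerate}
We do not use, or reprove, the intermediate theorems of \cite{Ngu26} about the groups $H_i$.

\subsection{Outline}
Section~\ref{sec:prelim} collects background and the pigeonhole lemma. Section~\ref{sec:cosets} attaches cosets to the black vertices, and Section~\ref{sec:slopes} treats dilations. The lower bounds are in Section~\ref{sec:lower}. The upper bounds and the proof of Theorem~\ref{thm:main} are in Section~\ref{sec:upper}. Section~\ref{sec:examples} has two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distortion}\label{subsec:distortion}
For non-decreasing functions, $f\preceq g$ means that $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\simeq g$ means $f\preceq g\preceq f$. Word metrics are left invariant. We write $d$ and $d_H$ for those of $G$ and $H$, and we include the generators of $H$ among those of $G$, so that $d\le d_H$.

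The notation $A\lesssim B$ means $A\le CB$, with $C$ depending only on $G$, $H$ and choices that are made once and for all.

\subsection{Linear mapping torus decomposition}
The tree in Theorem~\ref{thm:main} is provided by \cite[Proposition~5.2.2]{AM22} and \cite[Theorem~2.7]{DT23}. We take the list of its properties from \cite[Proposition~4.11]{HW25}, as recorded in \cite[Proposition~2.1]{Ngu26}.

\begin{prop}\label{prop:split}
A linear free-by-cyclic group $G=F\rtimes_\phi\langle t\rangle$ acts cocompactly on a bipartite tree $T$, preserving the colours, so that the following hold.
\begin{enumerate}
\item[(S1)] If $w$ is white, then $G_w=F_w\times\langle t_w\rangle$, where $F_w\le F$ has finite rank at least two and $t_w\in Ft$.
\item[(S2)] If $b$ is black, then $G_b\cong\mathbb Z^2$, and $t_w\in G_b\le G_w$ for every neighbour $w$ of $b$.
\item[(S3)] If $w\ne w'$ are neighbours of a black vertex $b$, then $t_w$ and $t_{w'}$ are linearly independent in $G_b$.
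\item[(S4)] If $b\neq b'$ are neighbours of a white vertex $w$, then $G_b\cap G_{b'}=\langle t_w\rangle$.
\end{enumerate}
\end{prop}

By (S1), $t_{gw}=gt_wg^{-1}$ for all $g\in G$. By (S2), distinct edges at a black vertex lie in distinct $G$-orbits, so black vertices have finite valence. The references state (S3) for distinct edges of $G\backslash T$, which is therefore the same condition. In (S4) they state that the intersection is cyclic. It then equals $\langle t_w\rangle$, because it contains $t_w$, which is not a proper power.

Once $w$ is understood, $x\mapsto\bar x$ denotes the projection $G_w\to F_w$. For a neighbour $b$ of $w$, the group $G_b$ is the full preimage of the cyclic group $\bar G_b$. Hence (S4) gives
\begin{equation}\label{eq:disjoint}
\bar G_b\cap\bar G_{b'}=1\qquad\text{for distinct neighbours $b,b'$ of $w$.}
\end{equation}

Recall that a finitely generated subgroup of a free group is quasiconvex and undistorted. The next lemma is a special case of \cite[Lemma~4.1]{Mut24}. We include the standard retraction argument (compare \cite{Mit98}).

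\begin{lem}\label{lem:undistorted}
The vertex groups are undistorted in $G$.
\end{lem}

\begin{proof}
Since $G_b=\bar G_b\times\langle t_w\rangle$ is undistorted in $G_w$, it is enough to treat $G_w$. Let $\pi\colon F\to F_w$ be a nearest point map for the metric $d_F$ of the Cayley tree of $F$. By quasiconvexity, $\pi$ is coarsely Lipschitz, and every geodesic from $x$ to $F_w$ passes uniformly close to $\pi(x)$.

The automorphism $\psi(x)=t_w^{-1}xt_w$ of $F$ is a quasi-isometry fixing $F_w$ pointwise. Apply it to the geodesic $[x,\pi\psi(x)]$. By the Morse lemma, $\pi(x)$ is uniformly close to a point $z\in[\psi(x),\pi\psi(x)]$. As $\pi\psi(x)$ is a point of $F_w$ nearest to $z$, the distance $d_F(\pi(x),\pi\psi(x))\le2d_F(\pi(x),z)$ is bounded.

Now $t_w^kx\cdot t_w=t_w^{k+1}\psi(x)$. So the retraction $G\to G_w$ given by $t_w^kx\mapsto t_w^k\pi(x)$, for $x\in F$, moves by a bounded amount when its argument is multiplied on the right by $t_w$ or by a generator of $F$. It is therefore Lipschitz.
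\end{proof}

\subsection{Bass--Serre trees}
Until the proof of Corollary~\ref{cor:spectrum}, $H$ is as in Theorem~\ref{thm:main}. We use three standard facts.
\begin{itemize}
\item The minimal subtree $T_H$ exists and $H\backslash T_H$ is finite \cite[Propositions~7.5 and~7.9]{Bas93}.
\item As $H$ and its edge stabilizers are finitely generated, so are the groups $H_v$ for $v\in T_H$ \cite[Section~4.2.2]{GL17}.
\item If two elliptic automorphisms of a tree have no common fixed point, then their product is loxodromic \cite[Section~I.6.5]{Ser80}.
\end{itemize}
Since $H_b$ fixes the finitely many edges at $b$, the paths $w,b,w'$ in $T_H$ with $b$ black also fall into finitely many $H$-orbits.

\subsection{Cosets in free groups}
The next lemma is proved by the classical pigeonhole argument for Howson's theorem \cite{How54,Sta83}. What matters is that $C$ does not depend on $p$.

\begin{lem}\label{lem:free}
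Let $A,B,P$ be finitely generated subgroups of a free group $E$ with a fixed finite basis. There is a constant $C$ such that, whenever $p\in P$ satisfies $A\cap pBp^{-1}=1$, we have
\[
d_E(x,\,A\cap P)\le d_E(x,x')+C\qquad\text{and}\qquad d_E(x',\,pB\cap P)\le d_E(x,x')+C
\]
for all $x\in A$ and $x'\in pB$.
\end{lem}

\begin{proof}
The vertices $v$ of the segments $[1,a]$ with $a\in A$ lie in finitely many cosets $Av$, namely the vertices of the Stallings graph of $A$. Let $N$ bound the number of these cosets for each of $A$, $B$ and $P$.

Translating by an element of $A\cap P$, which changes $p$ but keeps the hypotheses, we may assume that $1$ is a point of $A\cap P$ nearest to $x$. In the Cayley tree,
\[
[1,x]\ \subset\ [1,p]\cup[p,x']\cup[x',x].
\]
Let $v,v'$ be vertices of $[1,x]$ with $|v|<|v'|$, and put $\gamma=v'v^{-1}\ne1$.

If $(Av,Pv)=(Av',Pv')$, then $\gamma\in A\cap P$ and
\[
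d_E(\gamma,x)\le d_E(\gamma,\gamma v)+d_E(v',x)=|v|+|x|-|v'|<|x|,
\]
which is impossible. So $[1,x]\cap[1,p]$ has at most $N^2$ vertices.

If $(Av,Bp^{-1}v)=(Av',Bp^{-1}v')$, then $\gamma\in A\cap pBp^{-1}$, which is also impossible. As $p^{-1}[p,x']$ joins $1$ to an element of $B$, the set $[1,x]\cap[p,x']$ has at most $N^2$ vertices.

Hence $|x|\le d_E(x,x')+2N^2$, which is the first inequality. For the second, translate by $p^{-1}$ and exchange $A$ and $B$.
\end{proof}

\section{The cosets of the black vertices}\label{sec:cosets}

Fix any black vertex $o\in T_H$. Choose representatives for the $H$-orbits of black vertices of $T_H$, with $o$ among them, and let $\hat b$ be the representative of $b$. Put
\[
X_b:=\{g\in G\mid g\hat b=b\},\qquad Y_b:=X_b\cap H .
\]
For any $y\in Y_b$ we have $X_b=G_by$ and $Y_b=H_by$. Moreover $1\in Y_o$, and $hX_b=X_{hb}$ and $hY_b=Y_{hb}$ for $h\in H$.

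We regard $G_b$ as a lattice in the plane $V_b=G_b\otimes\mathbb R$, where we use additive notation. Choose a norm on each $V_{\hat b}$ and set $\|z\|:=\|x^{-1}zx\|$ for $z\in V_b$, where $x\in X_b$. This does not depend on $x$, because $G_b$ is abelian. The norms are $H$-invariant, so $\|t_w\|\lesssim1$ in $V_b$ for all edges $(b,w)$ of $T_H$. Since $H_{\hat b}$ is undistorted in $G_{\hat b}\cong\mathbb Z^2$, and $G_{\hat b}$ is undistorted in $G$, we have
\begin{equation}\label{eq:norm}
\|z\|\lesssim d(x,zx)\lesssim\|z\|\qquad\text{and}\qquad d_H(y,uy)\lesssim\|u\|
\end{equation}
for all $x\in X_b$, $z\in G_b$, $y\in Y_b$ and $u\in H_b$.

\begin{lem}\label{lem:crossing}
Let $\Gamma$ be $G$ or $H$. Let $h\in H$, and let $o=b_0,b_1,\dots,b_k=ho$ be the black vertices of $[o,ho]$, where $k\ge1$. There are points $x_j\in X_{b_j}\cap\Gamma$ with $x_0=1$, $x_k=h$ and
\[
\sum_{j=1}^k\bigl(d_\Gamma(x_{j-1},x_j)+1\bigr)\lesssim|h|_\Gamma .
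\]
\end{lem}

\begin{proof}
Let $1=g_0,\dots,g_n=h$ be a geodesic in the Cayley graph of $\Gamma$. Let $K\subset T$ be the finite union of the segments $[o,s^{\pm1}o]$, where $s$ runs over the generators of $\Gamma$. The segments $[g_ro,g_{r+1}o]\subset g_rK$ form a path of length $\lesssim n$ from $o$ to $ho$. Hence $k\lesssim n$, and there are indices $0=r_0\le\dots\le r_k=n$ with $g_{r_j}^{-1}b_j\in K$. As $K$ and the set of representatives are finite, $g_{r_j}^{-1}b_j=\gamma_j\hat b_j$ with $\gamma_j$ in a fixed finite subset of $\Gamma$. Put $x_j=g_{r_j}\gamma_j$ for $0<j<k$. Then $d_\Gamma(x_{j-1},x_j)\lesssim r_j-r_{j-1}+1$, and we sum over $j$.
\end{proof}

\section{Slopes and dilations}\label{sec:slopes}

Let $(b,w)$ be a horizontal edge and let $u$ generate $H_b$. Then $\chi(b,w)=|\det(u,t_w)|\neq0$, computed in any basis of $G_b$. In the basis used in \cite[Section~4]{Ngu26}, one has $t_w=(-k(e),1)$ and $u=(X,Y)$, so $\chi(b,w)=|X+k(e)Y|$. Our slopes and dilations are thus the ones defined there.

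Since $T_i$ is a tree, its vertices carry a positive function $\delta$, unique up to a constant factor, with
\[
\delta(w)=\chi(b,w)\,\delta(b)\qquad\text{for every edge $(b,w)$ of $T_i$.}
\]
The product of the slopes from $w$ to $w'$ is then $\delta(w')/\delta(w)$. As $\chi$ is $H$-invariant, $\delta\circ h$ is a constant multiple of $\delta$ for each $h\in H_i$. That is,
\begin{equation}\label{eq:omega}
\delta(hv)=\omega_i(h)\,\delta(v)\qquad\text{for all vertices $v$ of $T_i$.}
\end{equation}
So $\omega_i$ is a homomorphism, independent of the base vertex, and $h$ is loxodromic whenever $\omega_i(h)\ne1$.

Let $(b,w)$ and $(b,w')$ be distinct horizontal edges. Expanding $t_w$ in the basis $t_{w'},u$ of $V_b$ gives
\begin{equation}\label{eq:key}
t_w=\lambda\,t_{w'}+\mu\,u,\qquad\text{with}\quad|\lambda|=\frac{\delta(w)}{\delta(w')}\quad\text{and}\quad\mu\neq0 .
\end{equation}
Here $|\lambda|$ is found by applying $\det(u,\cdot)$, and $\mu\ne0$ by (S3).

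\begin{lem}\label{lem:components}
\begin{enumerate}
\item\label{comp1} The group $H_i$ contains a loxodromic element if and only if $T_i$ does not consist of one piece.
\item\label{comp2} If every $\omega_i$ is trivial, then $\delta(w)/\delta(w')\lesssim1$ for all $w,w'$ lying in a common horizontal component.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{comp1}): The axis of a loxodromic element of $H_i$ lies in $T_i$, and all its white vertices have valence at least two there. Conversely, let $w\neq w'$ be white vertices of valence at least two in $T_i$. Choose a neighbour $b\in T_i$ of $w$ outside $[w,w']$, and a generator $u$ of $H_b$. Then $u$ fixes $w$, so $u\in H_i$. As $u\notin\langle t_w\rangle$, (S4) shows that $u$ moves the neighbour of $w$ on $[w,w']$. Choose $u'$ at $w'$ in the same way. Then $u$ and $u'$ have no common fixed point, so $uu'$ is loxodromic.

(\ref{comp2}): An element of $H$ taking some vertex of $T_i$ into $T_i$ belongs to $H_i$. Hence $H_i\backslash T_i$ is finite, and by \eqref{eq:omega} the function $\delta$ takes finitely many values on $T_i$. The ratios are $H$-invariant, and there are finitely many $H$-orbits of components.
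\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{thm}\label{thm:lower}
If some $g\in H_i$ is loxodromic, then $\Delta_H^G(n)\succeq n^2$. If $\omega_i(g)\neq1$, then $\Delta^G_H(n)\succeq2^n$.
\end{thm}

\noindent\emph{Idea of the proof.} We push $t_w^n$ along the axis of $g$ by means of \eqref{eq:key}. Each black vertex sheds a large power of an element of $H$. The product of these powers is long in $H$, but in $G$ it is short up to a central factor at the far end, and a conjugation removes that factor.

\begin{proof}
Inverting $g$ if needed, assume $\omega:=\omega_i(g)\le1$. Label the axis $\dots,b_0,w_1,b_1,w_2,\dots$ so that $gb_j=b_{j+m}$ with $m\ge1$, and take $o=b_0$ in Section~\ref{sec:cosets}. Write $t_j=t_{w_j}$. Choose generators $u_j$ of $H_{b_j}$ and points $y_j\in Y_{b_j}$ with $u_{j+m}=gu_jg^{-1}$ and $y_{j+m}=gy_j$. Constants may depend on these choices, but not on $j$ or on the integer $n\ge2$.

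By \eqref{eq:key}, $t_j=\lambda_jt_{j+1}+\mu_ju_j$ in $V_{b_j}$, where the $\mu_j$ are nonzero and $m$-periodic. For $j\ge1$ put
\[
\sigma_j=n\,\lambda_1\cdots\lambda_{j-1},\qquad s_j=\lfloor\sigma_j\rfloor,\qquad\nu_j=\lfloor\mu_j\sigma_j\rfloor,\qquad q_j=u_1^{\nu_1}\cdots u_j^{\nu_j},
\]
and let $q_0=1$. We estimate the element
\[
\rho:=q_n\,u_{n+1}\,q_n^{-1}\in H .
\]
Since $|\sigma_j|=n\,\delta(w_1)/\delta(w_j)$, equation \eqref{eq:omega} gives
\begin{equation}\label{eq:nu}
|\nu_j|+1\ \ge\ |\mu_j\sigma_j|\ \gtrsim\ n\,\omega^{-j/m}.
\end{equation}

\smallskip
\noindent\emph{Claim 1.} $|\rho|_G\lesssim n$.

Let $e_j=t_j^{-s_j}u_j^{\nu_j}t_{j+1}^{s_{j+1}}\in G_{b_j}$. It is obtained by rounding the coefficients in the identity $-\sigma_jt_j+\mu_j\sigma_ju_j+\sigma_{j+1}t_{j+1}=0$, so $\|e_j\|\lesssim1$. By \eqref{eq:norm} and periodicity, $d(y_j,y_{j+1})$, $d(y_j,e_jy_j)$ and $d(y_j,u_jy_j)$ are all bounded. It follows that $|y_{n+1}|_G\lesssim n$ and $|u_{n+1}|_G\lesssim n$. It also follows that consecutive points of the sequence $e_1\cdots e_{j-1}y_j$ are a bounded distance apart, so $|e_1\cdots e_n|_G\lesssim n$.

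The product telescopes: $t_1^ne_1\cdots e_n=q_nt_{n+1}^{s_{n+1}}$. As $t_{n+1}$ commutes with $u_{n+1}$, the element $\rho$ is the conjugate of $u_{n+1}$ by $t_1^ne_1\cdots e_n$. This proves Claim~1.

\smallskip
\noindent\emph{Claim 2.} For all integers $j,a,a'$ we have $|a|+|a'|\lesssim d(u_{j-1}^ay_{j-1},\,u_j^{a'}y_j)+1$.

By periodicity we may assume $1\le j\le m$, and then drop $y_{j-1}$ and $y_j$ at bounded cost. Project to $E=F_{w_j}$. The elements $\bar u_{j-1}$ and $\bar u_j$ are nontrivial because $w_j$ has fiber type. By \eqref{eq:disjoint}, Lemma~\ref{lem:free} applies to the cyclic groups they generate, with $P=1$. It gives
\[
|a|+|a'|\le|\bar u_{j-1}^{\,a}|_E+|\bar u_j^{\,a'}|_E\le2\,d_E(\bar u_{j-1}^{\,a},\bar u_j^{\,a'})+2C ,
\]
and Claim~2 follows from Lemma~\ref{lem:undistorted}.

\smallskip
\noindent\emph{Claim 3.} $|\rho|_H\gtrsim\sum_{j=1}^{n-1}(|\nu_j|+1)$.

Consider the sequence of vertices
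\[
b_0,\ w_1,\ q_1b_1,\ q_1w_2,\ \dots,\ q_nb_n,\ q_nw_{n+1}.
\]
Since $u_j$ fixes $w_j$, $b_j$ and $w_{j+1}$, any three consecutive terms are the image under some $q_j$ of three consecutive vertices of the axis. So the sequence is a geodesic. The element $\rho$ fixes $q_nw_{n+1}$. It moves $q_nb_n$, by (S4) and because $u_{n+1}\notin\langle t_{n+1}\rangle$. Hence $[o,\rho o]$ is this geodesic followed by the reverse of its $\rho$-translate.

Lemma~\ref{lem:crossing} with $\Gamma=H$ now gives points $x_j\in Y_{q_jb_j}$, for $0\le j\le n$, such that $\sum_{j=1}^n(d(x_{j-1},x_j)+1)\lesssim|\rho|_H$. Write $x_j=q_ju_j^{a_j}y_j$. Then
\[
d(x_{j-1},x_j)=d\bigl(u_{j-1}^{a_{j-1}}y_{j-1},\ u_j^{a_j+\nu_j}y_j\bigr).
\]
By the inequality $|\nu_j|\le|a_j|+|a_j+\nu_j|$ and Claim~2,
\[
\sum_{j=1}^{n-1}(|\nu_j|+1)\ \le\ \sum_{j=1}^n\bigl(|a_{j-1}|+|a_j+\nu_j|+1\bigr)\ \lesssim\ |\rho|_H .
\]
This proves Claim~3.

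\smallskip
Together with \eqref{eq:nu}, Claims~1 and~3 give a constant $C$ with
\[
\Delta^G_H(Cn)\ \gtrsim\ n\sum_{j=1}^{n-1}\omega^{-j/m}\qquad(n\ge2).
\]
The right side is at least $n(n-1)$, and it grows exponentially if $\omega<1$.
\end{proof}

\section{Upper bounds and the trichotomy}\label{sec:upper}

\subsection{Heights at white vertices}
The next lemma says that a passage through a white vertex $w$ is shadowed by a passage inside $H$ of comparable length, shifted by a power $t_w^s$. We call $s$ the \emph{height} of the passage.

\begin{lem}\label{lem:white}
Let $b\neq b'$ be neighbours in $T_H$ of a white vertex $w$. Let $x\in X_b$ and $x'\in X_{b'}$, and put $\ell=d(x,x')+1$. There are $y\in Y_b$, $y'\in Y_{b'}$ and $s\in\mathbb Z$ with
\[
d_H(y,y')\lesssim\ell,\qquad d(x,t_w^sy)\lesssim\ell,\qquad d(x',t_w^sy')\lesssim\ell .
\]
If $w$ has compact-fiber type, one can take $s=0$.
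\end{lem}

\begin{proof}
The third bound follows from the other two, and the statement is $H$-invariant. As $H\backslash T_H$ is finite, we may assume that $b'=pc$, where $p\in H_w$ and the triple $(w,b,c)$ comes from a fixed finite list. Fix $\tau\in Y_b$ and $\tau'\in Y_c$. Then
\[
X_b=G_b\tau,\qquad Y_b=H_b\tau,\qquad X_{b'}=pG_c\tau',\qquad Y_{b'}=pH_c\tau'.
\]
Right multiplication by $\tau$ or $\tau'$ moves points a bounded distance for both $d$ and $d_H$, and commutes with left multiplication by $t_w$. So we may drop $\tau$ and $\tau'$: we are given $x\in G_b$ and $x'\in pG_c$, and we look for $y\in H_b$ and $y'\in pH_c$.

Project to $E=F_w$, and put $A=\bar G_b$, $B=\bar G_c$ and $P=\bar H_w$. We have $A\cap\bar pB\bar p^{-1}=1$ by \eqref{eq:disjoint}, and $d_E(\bar x,\bar x')\lesssim\ell$ by Lemma~\ref{lem:undistorted}. Lemma~\ref{lem:free} gives $\alpha\in A\cap P$ and $\beta\in\bar pB\cap P$ with $d_E(\bar x,\alpha)\lesssim\ell$ and $d_E(\bar x',\beta)\lesssim\ell$. In particular $d_E(\alpha,\beta)\lesssim\ell$.

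Lift $\alpha$ to $y\in H_w$. Since $P$ is undistorted in $E$, the element $\alpha^{-1}\beta$ is a word of length $\lesssim\ell$ in the images of a finite generating set of $H_w$. Lifting this word gives $y'\in H_w$ with $\bar y'=\beta$ and $d_H(y,y')\lesssim\ell$. As $G_b$ and $pG_c$ are the full preimages of $A$ and $\bar pB$, we have $y\in H_b$ and $y'\in pH_c$. Finally, $y^{-1}x=t_w^s\,\alpha^{-1}\bar x$ for some $s\in\mathbb Z$, and then $d(x,t_w^sy)=|\alpha^{-1}\bar x|_G\lesssim\ell$.

If $w$ has compact-fiber type, choose $s'$ at bounded distance from $s$ with $t_w^{s'}\in H$. This element lies in $H_b\cap H_{b'}$, so we may replace $(y,y',s)$ by $(t_w^{s'}y,\,t_w^{s'}y',\,0)$.
\end{proof}

\subsection{The recursion}

\begin{prop}\label{prop:main_estimate}
Let $h\in H$, and let $o=b_0,w_1,b_1,\dots,w_k,b_k=ho$ be the geodesic $[o,ho]$, where $k\ge1$. For $0<j<k$ put
\[
\theta_j=\begin{cases}\delta(w_j)/\delta(w_{j+1})&\text{if $(b_j,w_j)$ and $(b_j,w_{j+1})$ are both horizontal},\\0&\text{otherwise.}\end{cases}
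\]
Then $k\lesssim|h|_G$ and, with empty products equal to $1$,
\[
|h|_H\ \lesssim\ M\,|h|_G,\qquad\text{where}\quad M:=\max_{0\le r<k}\ \sum_{j=r}^{k-1}\theta_{r+1}\cdots\theta_j .
\]
\end{prop}

\begin{proof}
Take $x_j\in X_{b_j}$ from Lemma~\ref{lem:crossing} with $\Gamma=G$, and put $\ell_j=d(x_{j-1},x_j)+1$. Thus $k\le\sum_j\ell_j\lesssim|h|_G$. For $1\le j\le k$, write $t_j=t_{w_j}$ and apply Lemma~\ref{lem:white} at $w_j$ to $x_{j-1}$ and $x_j$. We get $y_j\in Y_{b_{j-1}}$, $y'_j\in Y_{b_j}$ and a height $s_j$, which is $0$ if $w_j$ has compact-fiber type. At the two ends put $y'_0=1$ and $y_{k+1}=h$, let $t_0$ and $t_{k+1}$ be trivial, and let $s_0,s_{k+1},\ell_0,\ell_{k+1},\theta_0$ be zero.

For $0\le j\le k$, both $y'_j$ and $y_{j+1}$ lie in $Y_{b_j}$, so $y_{j+1}=u_jy'_j$ with $u_j\in H_{b_j}$. The points $t_j^{s_j}y'_j$ and $t_{j+1}^{s_{j+1}}u_jy'_j$ of $X_{b_j}$ are at distance $\lesssim\ell_j$ and $\lesssim\ell_{j+1}$ from $x_j$, respectively. By \eqref{eq:norm}, in the plane $V_{b_j}$ we have
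\begin{equation}\label{eq:black}
\|u_j+s_{j+1}t_{j+1}-s_jt_j\|\ \lesssim\ \ell_j+\ell_{j+1}.
\end{equation}
Now travel in $H$ through the points $1=y'_0,\ y_1,\ y'_1,\ \dots,\ y'_k,\ y_{k+1}=h$. By Lemma~\ref{lem:white}, \eqref{eq:norm} and \eqref{eq:black},
\begin{equation}\label{eq:length}
|h|_H\ \lesssim\ \sum_{j=1}^k\ell_j+\sum_{j=0}^k\|u_j\|\ \lesssim\ |h|_G+\sum_{j=1}^k|s_j| .
\end{equation}

We claim that there is a constant $C$, independent of $h$, with
\begin{equation}\label{eq:recursion}
|s_{j+1}|\ \le\ \theta_j|s_j|+C(\ell_j+\ell_{j+1})\qquad(0\le j<k).
\end{equation}
If $w_{j+1}$ has compact-fiber type, the left side is zero. Otherwise no nonzero multiple of $t_{j+1}$ lies in $H_{b_j}$. So $t_{j+1}$ is outside the span $U\subset V_{b_j}$ of $H_{b_j}$, and $H_{b_j}$ has rank at most one. There is then a linear form $f$ on $V_{b_j}$ with
\[
f(U)=0,\qquad f(t_{j+1})=1,\qquad|f(t_j)|=\theta_j .
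\]
Indeed, the first two conditions can be met, and the third is automatic for $j=0$. When both edges at $b_j$ are horizontal, it follows from \eqref{eq:key}. In the remaining cases, either $w_j$ has compact-fiber type and $t_j\in U$, or $U=0$ and (S3) allows us to choose $f(t_j)=0$.

There are finitely many such configurations modulo $H$, so $f$ can be taken with uniformly bounded norm. Applying $f$ to the vector in \eqref{eq:black} proves \eqref{eq:recursion}.

Since $s_0=0$, iterating \eqref{eq:recursion} gives
\[
|s_{j+1}|\le C\sum_{r=0}^j(\ell_r+\ell_{r+1})\,\theta_{r+1}\cdots\theta_j .
\]
Summing over $j$, we get $\sum_j|s_j|\lesssim M|h|_G$. As $M\ge1$, the proposition follows from \eqref{eq:length}.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\omega_i$ is nontrivial, then $H_i$ contains a loxodromic element by \eqref{eq:omega}, so $T_i$ does not consist of one piece by Lemma~\ref{lem:components}(\ref{comp1}). Hence exactly one of the three conditions on the $T_i$ and $\omega_i$ holds.

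\emph{Lower bounds.} The linear bound is trivial. The quadratic and exponential bounds follow from Lemma~\ref{lem:components}(\ref{comp1}), \eqref{eq:omega} and Theorem~\ref{thm:lower}.

\emph{Upper bounds.} Let $h\in H$ with $|h|_G\le n$. If $ho=o$, then $|h|_H\lesssim n$ by \eqref{eq:norm}. Otherwise Proposition~\ref{prop:main_estimate} gives $k\lesssim n$ and $|h|_H\lesssim Mn$, and it remains to bound $M$. The index $\chi$ takes finitely many values, so all $\theta_j$ are at most a constant $\Theta\ge1$. If a product $\theta_{r+1}\cdots\theta_j$ with $r<j$ is nonzero, then $[w_{r+1},w_{j+1}]$ lies in one horizontal component, and the product equals $\delta(w_{r+1})/\delta(w_{j+1})$.
\begin{enumerate}
\item Suppose that each component consists of one piece. Then a product of three or more consecutive $\theta_j$ vanishes, for otherwise $w_{r+2}$ and $w_{r+3}$ would both have valence at least two in a single component. So $M\le1+\Theta+\Theta^2$, and $\Delta^G_H(n)\preceq n$.
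\item Suppose that each $\omega_i$ is trivial. Then the products are bounded by Lemma~\ref{lem:components}(\ref{comp2}). So $M\lesssim k$, and $\Delta^G_H(n)\preceq n^2$.
\item In all cases $M\le k\Theta^k$, so $\Delta^G_H(n)\preceq2^n$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
By Theorem~\ref{thm:main} and (S2), only the finitely generated subgroups $H\le G_w$ with $w$ white remain. Let $h\in H$. Since $\bar H$ is undistorted in $F_w$, there is $h'\in H$ with $\bar h'=\bar h$ and $|h'|_H\lesssim|h|_{G_w}$. Then $h=h't_w^s$ with $t_w^s\in H$ and $|s|\lesssim|h|_{G_w}$. Hence $|h|_H\lesssim|h|_{G_w}\lesssim|h|_G$, by Lemma~\ref{lem:undistorted}.
\end{proof}

\section{Examples}\label{sec:examples}
We redo two computations from \cite[Section~10]{Ngu26} with the index $\chi$.

\begin{exmp}[Subgroups of the fiber]
Suppose that $H\le F$. For every neighbour $w$ of $b$ we have $G_b=(F\cap G_b)\times\langle t_w\rangle$. So on horizontal edges $\chi(b,w)=[F\cap G_b:H_b]$, which does not depend on $w$. All slopes equal $1$, and the distortion of $H$ is linear or quadratic.
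\end{exmp}

\begin{exmp}[The hydra subgroup]
Let $F=F(a_1,a_2)$ with $\phi(a_1)=a_1$ and $\phi(a_2)=a_2a_1$, and let $H=\langle a_1t^{-1},a_2t^{-1}\rangle$. The induced splitting is worked out in \cite[Section~10.2]{Ngu26}. The tree $T_H$ is a single horizontal component. It has a black vertex $b$ with $G_b=\langle a_1,t\rangle$ and $H_b=\langle a_1t^{-1}\rangle$, whose two neighbours $w,w'$ lie in one $H$-orbit and have $t_w=t$ and $t_{w'}=a_1t$. Thus $\chi(b,w)=1$ and $\chi(b,w')=2$. The dilation takes the value $2$, and we recover the exponential distortion found in \cite{DR13}.
\end{exmp}

\end{document}
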